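\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Equivalence classes of ad-nilpotent ideals]{Equivalence Classes of ad-Nilpotent Ideals in the Classical Types}
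\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex symplectic or special orthogonal group. We show that the equivalence classes of ad-nilpotent ideals, in the sense of Sommers, are indexed by nilpotent orbits together with certain noncrossing partitions, and we compute the class of every ideal.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected simple algebraic group over $\C$ with Lie algebra $\g$. Fix a Borel subgroup $B$, and let $\mathfrak n$ be the Lie algebra of its unipotent radical. An \emph{ad-nilpotent ideal}, or simply an \emph{ideal}, is a $B$-stable subspace $I\subseteq\mathfrak n$. The image of $\mu_I:G\times_BI\to\g$ is the closure of a nilpotent orbit $\cO_I$. For $e\in\cO_I$, the group $A(e)=Z_G(e)/Z_G(e)^\circ$ permutes the connected components of $\mu_I^{-1}(e)$ transitively. Let $K_I$ be the stabilizer of one of them. Following Sommers \cite{So}, we call two ideals \emph{equivalent} if they have the same orbit and conjugate subgroups. The problem is to classify the ideals up to equivalence. The following is known.

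\begin{itemize}
\item In type $A$ only the orbit matters, and it is computed by an algorithm of Gerstenhaber \cite{Ge}. Fenn and Sommers \cite{Fe,FS} proved that one elementary move generates the equivalence relation.
\item Sommers \cite{So} computed the equivalence relation in the exceptional groups, after earlier work of Mizuno \cite{Mi}.
\item In types $B$, $C$ and $D$, Hesselink \cite{He} found the orbit and the number of components when $I$ is the nilradical of a parabolic subalgebra. Fang \cite{Fa} and Panyushev and Yakimova \cite{PY} studied the dimensions of the ideals with a given orbit.
\end{itemize}

To our knowledge, the classification has remained open in types $B$, $C$ and $D$. We settle these cases. For the partition $\lambda$ of a nilpotent orbit, let $\Sigma_\lambda$ consist of $0$ and of all $k\geq1$ such that $\lambda_k>\lambda_{k+1}$ and $\lambda_k$ is even (type $C$) or odd (types $B$ and $D$).

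\begin{theorem*}
Let $G$ be of type $B$, $C$ or $D$, and let $\cO$ be a nilpotent orbit with partition $\lambda$. The equivalence classes of ideals $I$ with $\cO_I=\cO$ are in bijection with the noncrossing partitions of $\Sigma_\lambda$ in which every block consists of integers of one parity and, in type $D$, the elements $0$ and $\max\Sigma_\lambda$ share a block. Algorithm~\ref{alg} computes the orbit and the noncrossing partition of any ideal.
\end{theorem*}

In particular, we obtain the number of components of the generic fibre of $\mu_I$ for every ideal. There can be far more classes over $\cO$ than elements of $A(e)$. If $G$ is symplectic and $\lambda$ has $r$ distinct even parts, each of even multiplicity, then $|A(e)|=2^r$, while the number of classes is the Catalan number $\frac1{r+2}\binom{2r+2}{r+1}$.

Our computation of the orbit parallels the work of Chen and Xie \cite{CX} on totally nonnegative unipotent elements. They use the torus to dispose of coefficients, draw a nilpotent element as a digraph, and find its Jordan type by deleting longest paths in succession. In type $D$ their digraph has a mirror symmetry, and only a ``diamond'' in its middle needs separate treatment. We use similar paths, and a version of this diamond, for the generic element of an ideal. Folding the paths gives the orbit (Section~\ref{sec:fold}). The group $K_I$ is governed by certain discriminants modulo squares, and a torus degeneration shows that the paths contribute only squares outside the middle (Section~\ref{sec:types}). The relations left by the middle are proved to hold in Section~\ref{sec:cuts}, and all possibilities are realized in Section~\ref{sec:construct}.

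The use of paths to find generic Jordan types in type $A$ goes back to \cite{Ge,Ga}. The resulting formula for $\cO_I$ is the easier part of our work and may be known to experts; compare \cite{Fe}. The main contribution is the determination of $K_I$. A related problem, the description of the stabilizers of the irreducible components of Springer fibres, was treated by Hoang \cite{Ho}. The fibres considered here generally have smaller dimension, and we do not use his results.

\section{Preliminaries}

We first describe ideals by digraphs, and then collect the facts about nilpotent elements that we need.

\subsection{Ideals and staircases}

Let $N\geq3$, $n=\lfloor N/2\rfloor$, $[N]=\{1,\dots,N\}$ and $\bar p=N+1-p$. Let $V$ have a basis $v_1,\dots,v_N$ and an alternating or symmetric form with $\la v_p,v_q\ra=0$ for $q\neq\bar p$ and $\la v_p,v_{\bar p}\ra=1$ for $p\leq\bar p$. Put
$$\ep=1,\ G=Sp(V)\quad\text{(type $C$)},\qquad\qquad \ep=0,\ G=SO(V)\quad\text{(types $B$, $D$)}.$$
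The centre acts trivially on the fibres of $\mu_I$, so the choice of $G$ in its isogeny class does not affect the problem.

Let $F^a=\Span\{v_p\mid p>a\}$, and let $\hat B\subseteq GL(V)$ be the stabilizer of this flag. We take $B=\hat B\cap G$, with diagonal torus $T$. We identify $\g$ with $S^2V$ if $\ep=1$ and with $\bigwedge^2V$ if $\ep=0$. In both cases the product $u\cdot w$ acts by
$$x\longmapsto\la w,x\ra u-(-1)^\ep\la u,x\ra w.$$

\begin{definition}
A \emph{staircase} is a relation $\prec$ on $[N]$ such that
\begin{enumerate}
\item $p\prec q$ implies $p<q$ and $\bar q\prec\bar p$;
\item $p'\leq p\prec q\leq q'$ implies $p'\prec q'$.
\end{enumerate}
We regard it as a digraph, and put $I_\prec=\Span\{v_q\cdot v_{\bar p}\mid p\prec q\}$.
\end{definition}

The subspace $I_\prec$ of $S^2V$ or $\bigwedge^2V$ is stable under $\hat B$, and is therefore an ideal. Its elements send $v_p$ into $\Span\{v_q\mid p\prec q\}$. In type $D$, let $\tau$ be the isometry that exchanges $v_n$ and $v_{n+1}$ and fixes the other basis vectors.

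\begin{lemma}\label{lem:stair}
Every ideal is of the form $I_\prec$ or, in type $D$, of the form $\tau I_\prec$.
\end{lemma}

\begin{proof}
An ideal $I$ is spanned by root vectors $v_p\cdot v_q$ with $p+q>N+1$. Bracketing with simple root vectors shows that $I$ is closed under raising an index by one. The exception is type $D$, where the steps near the middle are $n-1\to n,n+1$ and $n,n+1\to n+2$. There the sets of $q\geq n+2$ with $v_n\cdot v_q\in I$ and with $v_{n+1}\cdot v_q\in I$ are both final segments. After applying $\tau$ if necessary, the first is contained in the second, so the step $n\to n+1$ is also allowed.

Take the smallest staircase containing all $(p,q)$ with $0\neq v_q\cdot v_{\bar p}\in I$. A pair has to be added only when $\ep=0$ and $q=\bar p$, and such a pair contributes zero to $I_\prec$.
\end{proof}

\subsection{Nilpotent elements and component groups}\label{sec:nilp}

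For this material see \cite{SS,CM}. Let $X$ be a nilpotent element of $\g$ over a field $\F\supseteq\C$, with partition $\lambda$. Write
$$\Lambda_k=\lambda_1+\dots+\lambda_k,\qquad \rho_k=\Lambda_k-\ep k.$$
An index $k\geq1$ is a \emph{corner} if $\lambda_k>\lambda_{k+1}$. An integer $j$ is \emph{good} if $j-\ep$ is odd, and \emph{bad} otherwise. Thus $\Sigma_\lambda$ consists of $0$ and the corners $k$ with $\lambda_k$ good. Put $\kappa=\max\Sigma_\lambda$.

\begin{itemize}
\item The space $H_j=\ker X^j/(\ker X^{j-1}+X\ker X^{j+1})$ carries the nondegenerate form $\la X^{j-1}u,w\ra$. It is symmetric for good $j$ and alternating for bad $j$. Bad parts thus have even multiplicity, and
\begin{equation}\label{eq:parity}
\rho_k\equiv k\pmod 2\quad\text{at every corner }k.
\end{equation}
\item An $\mathfrak{sl}_2$-triple lifts the $H_j$ to $V$ and gives an orthogonal decomposition $V=\bigoplus_jV(j)$ over $\F$, where $V(j)=\bigoplus_{i<j}X^iH_j$. The spaces $X^iH_j$ and $X^{i'}H_j$ are orthogonal unless $i+i'=j-1$.
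\item Let $X=e$ be defined over $\C$. Then $A(e)$ is an elementary abelian $2$-group. Its character group is generated by
$$\chi_k=\prod_{j\geq\lambda_k}\det\nolimits_{H_j},\qquad k\in\Sigma_\lambda\setminus\{0\}.$$
These are independent in type $C$. In types $B$ and $D$ the only relation is $\chi_\kappa=1$. We set $\chi_0=1$.
\item The partition determines the orbit, unless $G$ has type $D$ and all parts are even. In this \emph{very even} case there are two orbits, exchanged by $\tau$. They are distinguished by the family of the Lagrangian subspace $L(e)=\sum_j(\ker e^j\cap e^jV)$.
\end{itemize}

\section{Main result}

Here we make the bijection explicit and translate the computation of $K_I$ into a question about squares in a function field.

\subsection{The subgroup of a noncrossing partition}

\begin{definition}
A set partition $\pi$ of $\Sigma_\lambda$, with equivalence relation $\sim$, is \emph{admissible} if
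\begin{enumerate}
\item it is noncrossing: $k<j<l<l'$, $k\sim l$ and $j\sim l'$ imply $j\sim l$;
\item $k\sim l$ implies $k\equiv l\pmod2$;
\item $0\sim\kappa$ in type $D$.
\end{enumerate}
We put $K_\pi=\{a\in A(e)\mid\chi_k(a)=\chi_l(a)\text{ whenever }k\sim l\}$.
\end{definition}

\begin{lemma}\label{lem:inj}
An admissible partition $\pi$ is determined by $K_\pi$. If $\pi$ has $b$ blocks, then the index of $K_\pi$ is $2^{|\Sigma_\lambda|-b}$, except in type $D$ with $\kappa>0$, where it is $2^{|\Sigma_\lambda|-b-1}$.
\end{lemma}

\begin{proof}
We may assume $\kappa>0$. The subsets $Y\subseteq\Sigma_\lambda$ of even size form a group under symmetric difference, and $Y\mapsto\prod_{k\in Y}\chi_k$ maps it onto the character group. The kernel is trivial in type $C$ and is generated by $\{0,\kappa\}$ otherwise. The annihilator of $K_\pi$ is the image of the subgroup $\Xi_\pi$ of sets that meet every block evenly. This subgroup has order $2^{|\Sigma_\lambda|-b}$ and determines $\pi$.

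In type $D$ it contains the kernel. In type $B$ the integer $\kappa$ is odd, so the map is injective on the sets with even sum. These include all members of $\Xi_\pi$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\cO$ be a nilpotent orbit with partition $\lambda$. The subgroups $K_I$ of the ideals $I$ with $\cO_I=\cO$ are exactly the subgroups $K_\pi$, where $\pi$ is an admissible partition of $\Sigma_\lambda$.
\end{theorem}

With Lemma~\ref{lem:inj}, this is the bijection of the introduction. The index of $K_\pi$ is the number of components of the generic fibre.

\begin{remark}
In type $A$, \cite{FS} also gives a local move that connects any two equivalent ideals. We do not address the question of which moves do this in the other classical types.
\end{remark}

\subsection{An assumption and two lemmas on discriminants}

Conjugation by $\tau$ preserves partitions and the characters $\chi_k$. By Lemma~\ref{lem:stair}, the following costs nothing.

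\begin{assumption}
$I=I_\prec$ for a staircase $\prec$.
\end{assumption}

Let $\F=\C(I)$, let $X\in I\otimes\F$ be the generic element, and let $\lambda$ be its partition. For $k\in\Sigma_\lambda\setminus\{0\}$, let $d_k\in\F^\times/\F^{\times2}$ be the product of the discriminants of the $H_j$ with $j\geq\lambda_k$. Put $d_0=1$. Signs can be ignored, because $-1$ is a square.

\begin{lemma}\label{lem:galois}
For $Y\subseteq\Sigma_\lambda$, the character $\prod_{k\in Y}\chi_k$ is trivial on $K_I$ if and only if $\prod_{k\in Y}d_k=1$.
\end{lemma}

\begin{proof}
Let $\mathcal G=\{g\in G\mid\Ad(g)e\in I\}$. It is a principal $B$-bundle over $\mu_I^{-1}(e)$ and a principal $Z_G(e)$-bundle over $I\cap\cO_I$, which is open in $I$. So $K_I$ is the stabilizer of a component of the $A(e)$-covering $\mathcal G/Z_G(e)^\circ\to I\cap\cO_I$. In other words, if $g\in G(\overline\F)$ satisfies $\Ad(g)e=X$, then $K_I$ consists of the classes of $g^{-1}\sigma(g)$ for $\sigma\in\mathrm{Gal}(\overline\F/\F)$.

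The element $g$ induces an isometry from $H_j(e)$ to $H_j(X)$. Let $\gamma_j$ be its determinant in bases defined over $\C$ and $\F$. Then $\gamma_j^2$ represents the discriminant of $H_j(X)$, and $\sigma(\gamma_j)/\gamma_j=\det_{H_j}(g^{-1}\sigma(g))$. Hence a product of the characters $\det_{H_j}$ is trivial on $K_I$ exactly when the corresponding product of the $\gamma_j$ lies in $\F$.
\end{proof}

\begin{lemma}\label{lem:gram}
Let $0\neq k\in\Sigma_\lambda$, and let $r_1,\dots,r_k$ be vectors over any extension of $\F$. The coefficient of $t^{\Lambda_k-k}$ in
$$\det\big(\la(1-tX)^{-1}r_i,r_j\ra\big)_{i,j\leq k}$$
is either zero or a representative of $d_k$ in that extension.
\end{lemma}

\begin{proof}
Take a Jordan basis whose chains have generators $g_i\in H_{\lambda_i}$. By the Lindstr\"om--Gessel--Viennot lemma, a $k\times k$ minor of $(1-tX)^{-1}$ in this basis is a signed sum over families of $k$ disjoint segments of chains. A family that covers $u$ vectors contributes $\pm t^{u-k}$. As $k$ is a corner, the only family with $u=\Lambda_k$ consists of the first $k$ chains.

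So the coefficient of $t^{\Lambda_k-k}$ in $\bigwedge^k(1-tX)^{-1}$ sends $g_1\wedge\dots\wedge g_k$ to $\bigwedge_{i\leq k}X^{\lambda_i-1}g_i$ and kills the other basis wedges. The vector $X^{\lambda_i-1}g_i$ is orthogonal to all basis vectors outside $H_{\lambda_i}$. The required coefficient is therefore $\gamma^2\det(\la X^{\lambda_i-1}g_i,g_j\ra)_{i,j\leq k}$, where $\gamma$ is the coefficient of $g_1\wedge\dots\wedge g_k$ in $r_1\wedge\dots\wedge r_k$.
\end{proof}

\section{The path algorithm}

The algorithm of this section reads the class of an ideal from its staircase. It uses a second relation on $[N]$:
$$p\frown q\quad\Longleftrightarrow\quad\begin{cases}p\prec\bar q&\text{in type }C,\\ p\leq\bar q&\text{in types }B\text{ and }D.\end{cases}$$
This relation is symmetric, and it persists when $p$ or $q$ is decreased.

\begin{definition}\label{def:core}
A set $P=\{p_1<\dots<p_k\}$ is \emph{balanced} if $p_i\frown p_{k+1-i}$ for all $i$. In that case let $c$ be the largest integer with $1\leq c\leq k/2$ and $p_{c+1}\not\frown p_{k+1-c}$, or $c=0$ if there is none. We put $\core(P)=\{p_{c+1},\dots,p_{k-c}\}$.
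\end{definition}

\begin{algorithm}\label{alg}
Let $\prec$ be a staircase.
\begin{enumerate}[label=\textbf{Step \arabic*}.,leftmargin=*]
\item Start at the least vertex, and move to the least successor for as long as possible. Call this path $C_1$ and delete its vertices. Repeat to obtain $C_2,C_3,\dots$, which are eventually empty. For $0\leq k\leq N$, put $S_k=C_1\cup\dots\cup C_k$ and $M_k=|S_k|$.
\item Let $M_k'$ be the largest integer $\leq M_k$ that is congruent to $(1+\ep)k$ modulo $2$. Let $k\mapsto\Lambda_k$ be the least concave majorant of $k\mapsto M'_k$, and put $\lambda_k=\Lambda_k-\Lambda_{k-1}$.
\item For $k\in\Sigma_\lambda$, write $S_k=\{s_1<s_2<\cdots\}$ and put
$$m=m_k=\tfrac12(\Lambda_k-\ep k-k),\qquad P_k=\{s_{m+1},\dots,s_{m+k}\},\qquad Z_k=\core(P_k).$$
\item Output $\lambda$ and the partition $\pi$ of $\Sigma_\lambda$ in which $k\sim l$ if and only if $Z_k=Z_l$.
\end{enumerate}
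\end{algorithm}

\begin{example}
In $\mathfrak{so}_9$, divide $[9]$ into consecutive intervals of sizes $2,2,1,2,2$. Let $p\prec q$ when $q$ is in a later interval than $p$. Then $C_1=\{1,3,5,6,8\}$ and $C_2=\{2,4,7,9\}$, so $\lambda=[5,3,1]$. We find $Z_1=Z_3=\{5\}$ and $Z_2=\{4,5\}$. Thus $\pi=0\,|\,13\,|\,2$, and the generic fibre has two components.
\end{example}

\begin{example}
In $\mathfrak{sp}_{12}$, a staircase is determined by the least successors of $1,\dots,6$. Each staircase below gives $\lambda=[4,4,2,2]$, $\Sigma_\lambda=\{0,2,4\}$ and $P_4=\{3,4,5,6\}$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
least successors & $P_2$ & $Z_2$ & $Z_4$ & $\pi$\\ \hline
$3,3,7,7,7,7$ & $\{3,4\}$ & $\{3,4\}$ & $\{3,4,5,6\}$ & $0\,|\,2\,|\,4$\\
$3,3,7,7,9,9$ & $\{3,4\}$ & $\{3,4\}$ & $\emptyset$ & $04\,|\,2$\\
$3,6,7,7,7,8$ & $\{3,6\}$ & $\emptyset$ & $\{3,4,5,6\}$ & $02\,|\,4$\\
$4,4,7,8,8,10$ & $\{4,5\}$ & $\{4,5\}$ & $\{4,5\}$ & $0\,|\,24$\\
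$3,5,7,7,9,9$ & $\{3,5\}$ & $\emptyset$ & $\emptyset$ & $024$\\ \hline
\end{tabular}
\end{center}
All five subgroups of $A(e)=(\mathbb Z/2)^2$ occur.
\end{example}

\begin{theorem}\label{thm:alg}
Algorithm~\ref{alg} is well defined. Its output has the following properties.
\begin{enumerate}
\item The partition of $\cO_I$ is $\lambda$. In the very even case, $\cO_I$ is the orbit that contains an element $e$ with $L(e)=F^n$.
\item The partition $\pi$ is admissible, and $K_I=K_\pi$.
\end{enumerate}
\end{theorem}

Part (1) is proved in Section~\ref{sec:fold}, and part (2) in Section~\ref{sec:proof}.

\section{Folding the paths}\label{sec:fold}

We show that the paths of Step 1 are optimal, and then fold them to produce elements of $I$.

\subsection{Thin sets}

Fix $1\leq k\leq N$ and write $S_k=\{s_1<s_2<\cdots\}$. A set $\{u_1<u_2<\cdots\}$ is \emph{$k$-thin} if $u_j\prec u_{j+k}$ whenever both terms exist. A union of $k$ paths is $k$-thin, since two of $u_j,\dots,u_{j+k}$ lie on one path. The mirror image of a $k$-thin set is $k$-thin. Put $M_k(a)=|S_k\cap[1,a]|$.

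\begin{lemma}\label{lem:greedy}
\begin{enumerate}
\item We have $s_j=j$ for $j\leq k$. For $j>k$, the term $s_j$ is the least $p>s_{j-1}$ with $s_{j-k}\prec p$. The sequence stops only when there is no such $p$.
\item A $k$-thin set $\{u_1<u_2<\cdots\}$ has at most $M_k$ elements, and $u_j\geq s_j$ for all $j$.
\item If $i+j\leq M_k+1$, then $s_i\leq\overline{s_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that exactly $j-1$ elements of $S_k$ are less than $p$. If $p\in S_k$, then thinness gives $j\leq k$ or $s_{j-k}\prec p$. If $p\notin S_k$, then each of $C_1,\dots,C_k$ starts below $p$, and its last vertex $u$ below $p$ satisfies $u\not\prec p$. Hence $j>k$ and $s_{j-k}\not\prec p$. This proves (1). Part (2) follows by induction on $j$, because $u_j>u_{j-1}\geq s_{j-1}$ and $s_{j-k}\leq u_{j-k}\prec u_j$. For (3), apply (2) to the mirror image of $S_k$.
\end{proof}

\begin{lemma}\label{lem:pivot}
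Let $W$ be an $X$-stable subspace on which $X$ has $k$ Jordan blocks. Then $W\cap F^a$ has codimension at most $M_k(a)$ in $W$.
\end{lemma}

\begin{proof}
Let $u_1<u_2<\cdots$ be the indices $p$ with $W\cap F^{p-1}\neq W\cap F^p$. If $u_j\not\prec u_{j+k}$, then $X$ acts as zero on $(W\cap F^{u_j-1})/(W\cap F^{u_{j+k}})$, which has dimension $k+1$. This is impossible, as every subquotient of the $\F[X]$-module $W$ can be generated by $k$ elements. So the $u_j$ form a $k$-thin set, and Lemma~\ref{lem:greedy}(2) applies.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:alg}(1)}

Here $\lambda$ and $\Lambda_k$ refer to the generic element $X$. Let $M=M_k'$. For $j\leq M/2$ put
$$w_j=v_{s_j},\qquad w_{M+1-j}=v_{\overline{s_j}}.$$
If $M=2j-1$ is odd, which forces $\ep=0$, put $w_j=v_{s_j}+v_{\overline{s_j}}$. This vector plays the role of the diamond in \cite{CX}. By Lemma~\ref{lem:greedy}(3), we have $w_j\in F^{s_j-1}$ for all $j$, and $\la w_i,w_j\ra\neq0$ exactly when $i+j=M+1$. Consider
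$$X_k=\sum_{j\leq i\leq M,\ i+j=M+1+k}w_j\cdot w_i.$$
In each term $w_i=v_{\overline{s_{j-k}}}$ and $s_{j-k}\prec s_j$, so $X_k\in I$. When $\ep=0$, the integer $M+1+k$ is odd, so no term has $i=j$. In every type, therefore, $X_k$ sends $w_j$ to a nonzero multiple of $w_{j+k}$ for $j\leq M-k$ and kills the other $w_j$. It has at most $k$ Jordan blocks on their span. Since $X_k\in\overline{\cO_I}$, we get $\Lambda_k\geq M_k'$.

Lemma~\ref{lem:pivot} with $a=N$ gives $\Lambda_k\leq M_k$ at every corner. By \eqref{eq:parity}, $\Lambda_k=M_k'$ there. Equality also holds at $k=0$ and $k=N$. The function $\Lambda$ is concave, and it is linear between these points. So it is the least concave majorant of $M'$.

Now let $\lambda$ be very even. The weight spaces in $V$ of a maximal torus of $Z_G(e)$ are Jordan blocks of $e$, and the form pairs them off. This torus has a fixed point on the projective variety $\mu_I^{-1}(e)$. After conjugation, we may thus assume that $e\in I$ and that the torus lies in $T$. Each block is then spanned by the $v_p$ with $p$ in a path $C=\{c_1\prec\dots\prec c_{2h}\}$, and the mirror image $\bar C$ gives a different block.

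Suppose that $c_{h+1}\leq n$. Then $c_1,\dots,c_{h+1},\bar c_h,\dots,\bar c_1$ is a path. Apply the first part of the proof to the staircase on $C\cup\bar C$. It gives an element of $I$, supported on $C\cup\bar C$, with a block of size at least $2h+1$. Substituting it for this summand of $e$ raises the rank of $e^{2h}$, which contradicts $e\in\cO_I$. The same argument applies to $\bar C$. Hence exactly half of each $C$ lies in $[1,n]$, and $L(e)=F^n$.\qed

\medskip

Step 3 now makes sense. For $k\in\Sigma_\lambda$, the number $m=m_k$ is a nonnegative integer, $\rho_k=2m+k$, and $\Lambda_k\leq M_k$. Lemma~\ref{lem:greedy}(3) gives $s_{m+i+\ep k}\leq\overline{s_{m+k+1-i}}$ for $1\leq i\leq k$. Together with $s_{m+i}\prec s_{m+i+k}$ when $\ep=1$, this shows that $P_k$ is balanced.

\section{Cuts}\label{sec:cuts}

This section produces the relations among the $d_k$. We use the symmetric form $\beta(u,w)=\la X^\ep u,w\ra$. It vanishes on $(v_p,v_q)$ unless $p\frown q$. The vertices $p$ with $p\frown p$ form an initial segment $[1,a_0]$.

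\begin{definition}
A \emph{cut} is a pair $(a,b)$ with $0\leq a\leq a_0\leq b\leq N$ such that $p\not\frown q$ for all $p>a$ and $q>b$. Its \emph{defect} at $k\in\Sigma_\lambda$ is
$$\delta_k(a,b)=M_k(a)+M_k(b)-\rho_k.$$
The cut \emph{links} $k$ and $l$ if $\delta_k(a,b)=\delta_l(a,b)=0$ and $S_k\cap(a,b]=S_l\cap(a,b]$.
\end{definition}

\begin{proposition}\label{prop:link}
All defects are nonnegative. If some cut links $k$ and $l$, then $d_k=d_l$ and $k\equiv l\pmod 2$.
\end{proposition}

\begin{proof}
Let $V_k=\bigoplus_{j\geq\lambda_k}V(j)$, with $V_0=0$. The restriction of $\beta$ to $V_k$ has rank $\rho_k$. It pairs $X^iH_j$ with $X^{i'}H_j$ only for $i+i'=j-1-\ep$. Modulo its radical it is thus, up to signs, the orthogonal sum of a hyperbolic form and the $H_j$ with $j\geq\lambda_k$ good. So its discriminant is $d_k$.

For a cut $(a,b)$, the subspaces $W_k=V_k\cap F^a$ and $W_k'=V_k\cap F^b$ are $\beta$-orthogonal. Taking codimensions in $V_k$ and using Lemma~\ref{lem:pivot}, we obtain
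$$\rho_k\leq\codim W_k+\codim W_k'\leq M_k(a)+M_k(b).$$
Hence $\delta_k(a,b)\geq0$. If the defect is zero, then both subspaces contain the radical, and each is the orthogonal of the other. Since $W_k'\subseteq W_k$, the quotient $W_k/W_k'$ is then nondegenerate. It has discriminant $d_k$ and dimension $M_k(b)-M_k(a)\equiv\rho_k\equiv k\pmod2$.

Suppose that the cut links $k<l$. The inclusion $V_k\subseteq V_l$ gives an isometric embedding $W_k/W_k'\to W_l/W_l'$. The dimensions agree, so it is an isomorphism.
\end{proof}

\begin{lemma}\label{lem:corelink}
If $k<l$ and $Z_k=Z_l$, then some cut links $k$ and $l$.
\end{lemma}

\begin{proof}
Let $Z=Z_k=Z_l$, and first suppose that $Z$ is empty. For $0\neq j\in\{k,l\}$, we have $P_j=\{p_1<\dots<p_{2c}\}$ with $p_c\frown p_{c+1}$ and $p_{c+1}\not\frown p_{c+1}$. So $p_c\leq a_0<p_{c+1}$, and $M_j(a_0)=m_j+c=\rho_j/2$. The cut $(a_0,a_0)$ links $k$ and $l$.

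Now suppose that $Z$ is nonempty, and write $P_l=\{p_1<\dots<p_l\}$. Since $|Z|\leq k<l$, we have $Z=\{p_{c+1},\dots,p_{l-c}\}$ with $c\geq1$. Put $a=p_{c+1}-1$ and $b=p_{l+1-c}-1$. This is a cut, because $p_{c+1}\frown p_{l-c}$ and $p_{c+1}\not\frown p_{l+1-c}$. We have $S_l\cap(a,b]=Z$. As $Z\subseteq S_k\subseteq S_l$, we also have $S_k\cap(a,b]=Z$. For $j\in\{k,l\}$, the set $Z$ occupies the positions $i+1,\dots,\rho_j-i$ of $S_j$ for some $i$. Hence $M_j(a)+M_j(b)=\rho_j$.
\end{proof}

\begin{lemma}\label{lem:noncross}
Let $k<j<l<l'$ be elements of $\Sigma_\lambda$. If $(a,b)$ links $k$ and $l$, and $(a',b')$ links $j$ and $l'$, then $(a,b)$ links $j$ and $l$.
\end{lemma}

\begin{proof}
The sets $S_i$ are nested, so $S_j$ and $S_l$ agree on $(a,b]$ and on $(a',b']$. The intervals $[a,b]$ and $[a',b']$ both contain $a_0$. Therefore $M_l(x)-M_j(x)$ is constant on their union, and $\delta_l-\delta_j$ takes the same value on the two cuts. This value is $-\delta_j(a,b)\leq0$ on the first and $\delta_l(a',b')\geq0$ on the second. Thus $\delta_j(a,b)=0$.
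\end{proof}

\section{Type $C$, and types $B$ and $D$}\label{sec:types}

We prove that the $d_k$ satisfy no further relations. Let $Q$ be the symmetric $N\times N$ matrix whose entries $Q_{pq}=Q_{qp}$ are independent variables for $p\frown q$ and zero otherwise. Write $Q_P$ for its principal submatrix on $P$.

\subsection{The determinant of the middle}

\begin{lemma}\label{lem:irr}
Let $P$ be balanced, with core $Z$. Then $\det Q_P$ is nonzero, and it equals $\det Q_Z$ times a square. If $Z\neq\emptyset$, then $\det Q_Z$ is irreducible. Distinct cores give nonproportional polynomials.
\end{lemma}

\begin{proof}
Keeping only the antidiagonal entries shows that $\det Q_P\neq0$. With $c$ as in Definition~\ref{def:core}, we have
$$Q_P=\begin{pmatrix}*&*&\Theta\\ *&Q_Z&0\\ \Theta^t&0&0\end{pmatrix}$$
for a $c\times c$ matrix $\Theta$. So $\det Q_P=\pm(\det\Theta)^2\det Q_Z$.

Write $Z=\{z_1<\dots<z_g\}$. The case $g=1$ is clear, so let $g\geq2$. By the maximality of $c$, we have $z_i\frown z_j$ whenever $i+j\leq g+2$. Set all variables to zero except those along the path $z_1,z_g,z_2,z_{g-1},\dots$ and the diagonal entries at its two ends. The determinant becomes a signed sum of two coprime monomials, one of which has degree one in $Q_{z_1z_1}$. Such a polynomial is irreducible. As $\det Q_Z$ is homogeneous, a proper factorization of it would survive this specialization. Finally, $Z$ is the set of indices that appear in $\det Q_Z$.
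\end{proof}

\begin{proposition}\label{prop:indep}
Let $Y\subseteq\Sigma_\lambda$ satisfy $\prod_{k\in Y}d_k=1$. Then $\prod_{k\in Y}\det Q_{P_k}$ is a square in $\C(Q)$, or $G$ has type $B$ and this product is a square times $Q_{n+1,n+1}$.
\end{proposition}

The method is the same in all types. Let $D_k$ be the coefficient in Lemma~\ref{lem:gram} for $r_i=v_i$. Given weights on the variables, the \emph{leading form} of a nonzero polynomial is its part of highest weight. Taking leading forms is multiplicative, so it preserves squares. We choose two systems of weights, independent of $k$, and take leading forms for one and then for the other. We show that this turns $D_k$ into a nonzero square times $\det Q_{P_k}$. In particular $D_k\neq0$, so $D_k$ represents $d_k$, and the proposition follows.

Below, $0\neq k\in\Sigma_\lambda$ is fixed, $m=m_k$, and $S_k=\{s_1<s_2<\cdots\}$.

\subsection{Type $C$}

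The functions $Q_{pq}=\la Xv_p,v_q\ra$, for $p\leq q$ and $p\frown q$, are coordinates on $I$. We have $\Lambda_k=2m+2k$, so $k\leq n$. Since $\det(1-tX)=1$, Jacobi's identity expresses the determinant in Lemma~\ref{lem:gram}, up to sign, as the complementary minor of $1-tX$. Expanding this minor gives
$$D_k=\sum_U\pm\det\big(Q_{u_i,\overline{u_{j+k}}}\big)_{1\leq i,j\leq\Lambda_k-k}.$$
The sum is over the sets $U=\{u_1<\dots<u_{\Lamb_k}\}$ that contain $[1,k]$ and $[\bar k,N]$. If $u_j\not\prec u_{j+k}$, then the rows from $j$ on vanish in the first $j$ columns. So only $k$-thin sets contribute.

First give $Q_{pq}$ the weight $\nu(p)+\nu(q)$, where $\nu(p)=|p-\bar p|$. The term of $U$ is homogeneous of weight $2\sum_{p\in U}\nu(p)-2\sum_{p\leq k}\nu(p)$. For $j\leq m+k$, Lemma~\ref{lem:greedy}(2), applied to $U$ and its mirror image, gives
$$s_j\leq u_j<u_{\Lambda_k+1-j}\leq\overline{s_j}.$$
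The weight is thus largest precisely when $U$ consists of $s_1,\dots,s_{m+k}$ and their mirror images. This term is $\pm\det Q_{R\cup R'}$, where
$$R=\{s_1,\dots,s_{m+k}\}\subseteq[1,n],\qquad R'=\{\overline{s_{k+1}},\dots,\overline{s_{k+m}}\}\subseteq[n+1,N].$$
Since $Q_{R'}=0$, Laplace expansion gives
$$\det Q_{R\cup R'}=\sum_{J,J'}\pm\det Q_{J,R'}\,\det Q_{J',R'}\,\det Q_{R\setminus J,R\setminus J'},$$
where $J$ and $J'$ run over the $m$-element subsets of $R$.

Next give $Q_{pq}$ the weight $-p$ if $p\leq n<q$, and give all other variables the weight zero. The unique term of highest weight has $J=J'=\{s_1,\dots,s_m\}$, and it equals $\pm(\det Q_{J,R'})^2\det Q_{P_k}$. The first factor is nonzero because $s_j\prec s_{j+k}$. The second is nonzero by Lemma~\ref{lem:irr}. This proves Proposition~\ref{prop:indep} in type $C$.\qed

\subsection{Types $B$ and $D$}

Here $\beta$ is the fixed form, and we first make it generic. Let $\Bbbk=\C(Q)$ in type $D$, and $\Bbbk=\C(Q)(\sqrt{Q_{n+1,n+1}})$ in type $B$. The flag $F^\bullet$ is self-dual for $Q$. Splitting off hyperbolic planes from the outside in, we find $g\in\hat B(\Bbbk)$ with $\la gu,gw\ra=Q(u,w)$.

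Write the generic element of $I\subseteq\bigwedge^2V$ as
$$\theta=\sum_{p\leq n}y_p\wedge v_{\bar p},\qquad y_p=\sum_{p\prec q<\bar p}y_{pq}v_q,$$
with independent variables $y_{pq}$. As $I$ is $\hat B$-stable, $g\theta$ is again a generic point of $I$. It defines an embedding $\F\to\Bbbk(y)$. Transporting by $g$, we may compute the images of the $d_k$ from the form $Q$ and the operator
$$X=\sum_{p\leq n}\big(Q(v_{\bar p},\cdot)\,y_p-Q(y_p,\cdot)\,v_{\bar p}\big).$$
We define $D_k\in\Bbbk[y]$ using these data. An element of $\C(Q)$ that becomes a square in $\Bbbk$ has the form stated in the proposition. So it is enough to find the leading form of $D_k$ in the variables $y$.

The determinant in Lemma~\ref{lem:gram} is the coefficient of $z^k$ in
$$\det\Big(1-tX+z\sum_{i\leq k}Q(v_i,\cdot)\,v_i\Big).$$
For any vectors $a_i,b_i$, the determinant of $1+\sum_iQ(a_i,\cdot)b_i$ is the sum of the principal minors of the matrix $(Q(a_i,b_j))$. Extend $Q$ to exterior powers by Gram determinants. We get
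$$D_k=\sum_{U,U'}\pm Q(\omega_{U,U'},\omega_{U',U}),\qquad
\omega_{U,U'}=v_1\wedge\dots\wedge v_k\wedge\bigwedge_{p\in U}y_p\wedge\bigwedge_{p\in U'}v_{\bar p},$$
where $U,U'\subseteq[1,n]$ and $|U|+|U'|=2m$.

Consider a nonzero term, with $U=\{u_1<u_2<\cdots\}$. The factors $v_{\bar u_1},\dots,v_{\bar u_j}$ of $\omega_{U',U}$ are orthogonal to $F^{u_j}$. So at least $j$ factors of $\omega_{U,U'}$ lie outside $F^{u_j}$. The factors $v_{\bar p}$ lie inside it, and $y_p$ can lie outside only if $p\prec u_j$. Hence $u_{j-k}\prec u_j$ for $j>k$. Thus $U$ is $k$-thin, and by symmetry so is $U'$.

First give $y_{pq}$ the weight $-p$. The term of $(U,U')$ has weight $-\sum_{p\in U}p-\sum_{p\in U'}p$. By Lemma~\ref{lem:greedy}(2), this is largest precisely when $U=U'=\{s_1,\dots,s_m\}$. The term is then $\pm Q(\omega,\omega)$, where
$$\omega=\sum_{k<q_1<\dots<q_m}\det(y_{s_i,q_j})\;v_1\wedge\dots\wedge v_k\wedge v_{q_1}\wedge\dots\wedge v_{q_m}\wedge\bigwedge_{i\leq m}v_{\overline{s_i}}.$$
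Here $y_{pq}=0$ unless $p\prec q<\bar p$.

Next give $y_{pq}$ the weight $-q$. A nonzero minor $\det(y_{s_i,q_j})$ requires $s_j\prec q_j$ for all $j$. By Lemma~\ref{lem:greedy}(1) and induction, this forces $q_j\geq s_{j+k}$. The choice $q_j=s_{j+k}$ does give a nonzero term, because $s_j\prec s_{j+k}\leq s_{m+k}<\overline{s_i}$ for all $i,j\leq m$. The leading form is therefore
$$\pm\det(y_{s_i,s_{j+k}})^2\det Q_R,\qquad R=\{s_1,\dots,s_m\}\cup P_k\cup\{\overline{s_m},\dots,\overline{s_1}\}.$$
Since $\overline{s_i}\frown p$ only for $p\leq s_i$, we have
$$\det Q_R=\pm\prod_{i\leq m}Q_{s_i,\overline{s_i}}^{\,2}\cdot\det Q_{P_k}\neq0.$$
This proves Proposition~\ref{prop:indep} in types $B$ and $D$.\qed

\subsection{The proof of Theorem~\ref{thm:alg}(2)}\label{sec:proof}

Put $f_k=\det Q_{Z_k}$. By Lemma~\ref{lem:irr}, we may replace $\det Q_{P_k}$ by $f_k$ in Proposition~\ref{prop:indep}. The degree of $f_k$ has the parity of $k$.

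If some cut links $k$ and $l$, then $d_kd_l=1$ and $f_kf_l$ has even degree, by Proposition~\ref{prop:link}. So $f_kf_l$ is a square, and $Z_k=Z_l$. In view of Lemma~\ref{lem:corelink}, two distinct indices share a block of $\pi$ if and only if they are linked by a cut. By Proposition~\ref{prop:link} and Lemma~\ref{lem:noncross}, $\pi$ satisfies the first two conditions of admissibility. Lemma~\ref{lem:galois} gives $K_I\subseteq K_\pi$.

In types $B$ and $D$ we have $\chi_\kappa=1$, so $d_\kappa=1$. In type $D$, Proposition~\ref{prop:indep} then gives $Z_\kappa=\emptyset=Z_0$. Hence $\pi$ is admissible in all types. In type $B$ the degree of $f_\kappa$ is odd, and we get $f_\kappa=Q_{n+1,n+1}$.

Let $\chi=\prod_{k\in Y}\chi_k$ be trivial on $K_I$. In type $B$ we may add $\kappa$ to $Y$ or remove it without changing $\chi$. By Lemma~\ref{lem:galois} and Proposition~\ref{prop:indep}, we may thus assume that $\prod_{k\in Y}f_k$ is a square. By Lemma~\ref{lem:irr}, $Y$ has an even number of elements in each block that does not contain $0$. So $\chi$ is trivial on $K_\pi$, and $K_\pi\subseteq K_I$.\qed

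\section{From noncrossing partitions to ideals}\label{sec:construct}

It remains to realize every admissible partition. We first build the sets that will sit in the middle, and then attach paths to them.

\subsection{Prescribing the cores}

For real numbers, write $x\frown y$ if $x+y\leq0$. Definition~\ref{def:core} then applies to finite sets $E\subset\mathbb R$. Call $E$ \emph{tidy} if $-x\in E$ for every positive $x\in E$. Call $x\in E$ \emph{single} if $x=0$ or $-x\notin E$.

\begin{lemma}\label{lem:tidy}
A tidy set $E$ is balanced. If it has no single element, its core is empty. Otherwise its core is $E\cap[x,-x]$, where $x$ is the least single element.
\end{lemma}

\begin{proof}
Write $E=\{e_1<\dots<e_g\}$. Fixing the single elements and negating the others defines a permutation $\sigma$ of $E$ with $y\frown\sigma(y)$. If $e_i\not\frown e_{g+1-i}$, then $\sigma$ would send $e_i,\dots,e_g$ into $\{e_1,\dots,e_{g-i}\}$, which is impossible. So $E$ is balanced.

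If no element is single, then $c=g/2$ in Definition~\ref{def:core}. Otherwise write $x=e_{c+1}$. The elements outside $[x,-x]$ form $c$ opposite pairs, so $c=0$ or $e_{c+1}\not\frown e_{g+1-c}$. The set $E\setminus\{x\}$ is tidy, hence balanced. This gives $e_{i+1}\frown e_{g+1-i}$ for $c<i\leq g/2$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $0=g_0<g_1<\dots<g_r$ be integers. Let $\sim$ be a noncrossing partition of $\{0,\dots,r\}$ such that $i\sim j$ implies $g_i\equiv g_j\pmod 2$. There are tidy sets $E_0\subset\dots\subset E_r$ with $|E_i|=g_i$ and
$$\core(E_i)=\core(E_j)\iff i\sim j.$$
If $0\sim r$, or if $g_r$ is odd, they can be chosen with $E_r=-E_r$.
\end{lemma}

\begin{proof}
We prove the first assertion by induction on $r$, the case $r=0$ being trivial. We also require the following.
\begin{itemize}
\item[($*$)] The set $E_r$ does not contain $0$ and has at most two single elements. If it has two, say $x<x'$, then $x'$ is the unique element of least absolute value in $E_r$, and every $E_i$ that contains $x'$ contains $x$.
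\end{itemize}

\emph{Case 1: $r\sim j$ for some $0<j<r$.} Take a chain $(E_i)$ for $\{0,\dots,j\}$, and a chain $(E_i')$ for $\{j,\dots,r\}$ with sizes $g_i-g_j$. Rescale the second so that all its absolute values exceed those in $E_j$. Put $E_i=E_j\cup E_i'$ for $i>j$.

If $i\sim j$, then the core of $E_i$ is $\core(E_j)$. Otherwise it is $E_j\cup\core(E'_i)$, which is not contained in $E_j$. In the latter case $i$ is related to no index $\leq j$, as $\sim$ is noncrossing. So the cores coincide exactly as required. The single elements of $E_r$ are those of $E_j$, and ($*$) holds.

\emph{Case 2: $\{0,r\}$ is a block.} Take a chain for $\{0,\dots,r-1\}$, and let $h\leq2$ be the number of single elements of $E_{r-1}$. The positive integer $g_r-g_{r-1}$ has the parity of $h$, so it is at least $h$. Form $E_r$ by adding the negatives of the single elements, and then new opposite pairs. Its core is empty.

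\emph{Case 3: $\{r\}$ is a block.} Take a chain for $\{0,\dots,r-1\}$ and enlarge $E_{r-1}$ one element at a time. If there are two single elements $x<x'$, add $-x'$. Otherwise add a negative number closer to $0$ than all present elements. The last element added lies in the core, so $\core(E_r)$ is new. Condition ($*$) holds.

This finishes the induction. If $0\sim r$, then $E_r$ has no single element, so $E_r=-E_r$.

Suppose that $g_r$ is odd. Let $j>0$ be the least element of the block of $r$, and take a chain for $\{0,\dots,j-1\}$ that satisfies ($*$). If $E_{j-1}$ has two single elements $x<x'$, replace $x'$ by $0$ throughout. By ($*$) and Lemma~\ref{lem:tidy}, this preserves the coincidences among the cores, and no core equals $\{0\}$.

If $E_{j-1}$ has $0$, $1$ or $2$ single elements, then adding $1$, $2$ or $1$ elements, respectively, makes it a symmetric set containing $0$. Since $g_j$ is odd, we can add opposite pairs to reach a set $E_j$ of size $g_j$. Its core is $\{0\}$. If $j<r$, continue as in Case 1. The resulting set $E_r$ is symmetric.
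\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

By Theorem~\ref{thm:alg}, every $K_I$ has the required form. Conversely, let $\pi$ be an admissible partition of $\Sigma_\lambda=\{0=k_0<\dots<k_r\}$. Let $g_i$ be the number of good parts among the first $k_i$ parts of $\lambda$, so that $g_i\equiv k_i\pmod 2$. Choose $(E_i)$ by Lemma~\ref{lem:chain}, with $E_r=-E_r$ in types $B$ and $D$.

Attach a real number $\eta_j$ to each row $j$ of $\lambda$. For every $i$, the good rows among the first $k_i$ receive the elements of $E_i$. The bad rows are grouped in pairs of equal length, and receive distinct pairs of opposite nonzero numbers. Rescale so that all $|\eta_j|<1/4$.

For each $\ell\leq0$ in $\{1-\lambda_j,3-\lambda_j,\dots\}$, mark the point $\ell+\eta_j$. We say that it lies in row $j$ and has \emph{level} $\ell$. If $\ell<0$, also mark its negative, with level $-\ell$. The points of level $0$ form a symmetric set. We thus obtain $N$ points $x_1<\dots<x_N$ with $x_{\bar p}=-x_p$. Define a staircase by
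$$p\prec q\iff x_q-x_p\geq2,$$
and put $I=I_\prec$. Then $p\frown q$ if and only if $x_p+x_q\leq-2\ep$.

\emph{The orbit.} The levels are the weights on $V$ of the neutral element of an $\mathfrak{sl}_2$-triple of type $\lambda$. Elements of $I$ raise levels by at least $2$. So the partition of $\cO_I$ is dominated by $\lambda$; see \cite[\S4.1]{CM}.

Let $k$ be a corner of $\lambda$. The sets $E_i$ are balanced and the bad rows are paired. Hence there is a permutation $\sigma$ of $\{1,\dots,k\}$ that preserves the parity of $\lambda_j$ and satisfies $\eta_j+\eta_{\sigma(j)}\leq0$. Follow row $j$ by the mirror image of the points of negative level in row $\sigma(j)$. This gives $k$ disjoint paths with $\Lambda_k$ vertices in total. By Lemma~\ref{lem:greedy}(2) and \eqref{eq:parity}, we have $M'_k\geq\Lambda_k$. Theorem~\ref{thm:alg}(1) now shows that $\cO_I$ has partition $\lambda$.

\emph{The cores.} The consecutive points of a row differ by exactly $2$, and every successor of its last point has positive level. On the levels $\leq0$, the paths $C_1,C_2,\dots$ are therefore the rows, taken in order of decreasing $\lambda_j$.

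Let $k=k_i>0$, and write $k=g_i+2h$. The elements of $S_k$ of level $-\ep$ are the points of $E_i-\ep$. At lower levels, a good row has $(\lambda_j-\ep-1)/2$ points and a bad row has $(\lambda_j-\ep)/2$ points. So $S_k$ has $(\rho_k-g_i)/2=m_k+h$ elements there. It follows that $P_k$ consists of $h$ points of lower level, the set $E_i-\ep$, and $h$ points of higher level.

If $h\geq1$, then the $(h+1)$-st and $(k+1-h)$-th points of $P_k$ have sum greater than $-2\ep$. For every $h$, we conclude that $Z_k$ corresponds to the set $\core(E_i)-\ep$. Algorithm~\ref{alg} thus returns $\pi$, and $K_I=K_\pi$ by Theorem~\ref{thm:alg}(2). If $\lambda$ is very even, the other orbit is obtained from $\tau I$.\qed

\end{document}
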